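# Deniable Communication Between Strangers: No Shared Key, No Noisier Warden

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice wants to send Bob a message over a noisy channel without a warden, Willie, noticing that she is transmitting. Known schemes for this channel model need a secret shared in advance, an overt side channel, or a warden whose reception is worse than Bob's. We show that against polynomial-time wardens these resources can be dropped with no loss of capacity, using efficient encoders and decoders. Under a standard assumption of Diffie–Hellman type, two parties who hold no keys at all reach the shared-key covert capacity after one deniable transmission from Bob, even if Willie sees every channel output that they see. If Alice knows a public key of Bob's, that transmission is unnecessary. With such a public key, the same capacity is achievable however much better Willie's channel is. This last result uses ideal obfuscation and a hidden-permutation conjecture. When the noise levels are uncertain, it follows from the hardness of learning parity with noise instead. The converses are unconditional.

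## I. Introduction

Alice has a document for Bob, a journalist she has never met. Willie listens to her channel, and she is in danger if he learns that she has transmitted anything. She cannot agree on a key with Bob first, because that conversation would give her away. Nor can she count on Willie having the worse antenna. Can she still reach Bob?

Che, Bakshi and Jaggi [1] showed that over binary symmetric channels (BSCs) she needs no key if Willie's channel is sufficiently noisier than Bob's. Some such condition is necessary in their model, since a warden who hears as well as Bob can run Bob's decoder. Wiretap coding has the same obstacle, and public-key cryptography removes it for efficient adversaries. We prove the corresponding statement for deniability.

### A. Steganography

In public-key steganography [13], [14], Alice replaces innocent traffic by traffic of her choice, so she can transmit a random-looking ciphertext directly. In our problem the innocent behaviour is silence, and Alice can only perturb the noise slightly. She must therefore protect the ciphertext with an error-correcting code, and the redundancy of that code is something Willie can look for. Encrypting the message does not hide it.

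### B. The Square Root Law

In $n$ uses of a known channel, Alice can send only $O(\sqrt n)$ nonzero symbols, or *pulses*, before a simple count exposes her [1], [2]. Counting is efficient, so this law holds against polynomial-time wardens too.

A short shared seed would be enough against such wardens, because it can be expanded pseudorandomly. If both parties had published keys, Diffie–Hellman would supply the seed. Our Alice has published nothing, and the problem is to deliver the first seed.

### C. Related Works

- **Covert capacity.** The optimal constant in the square root law was found in [3], [4] for relative entropy and in [5] for variational distance; see [6] for second-order terms. With $D_b,D_w$ as in Section III, no key is needed if $D_w<D_b$ [3]. The tradeoff between key and throughput is studied in [7].
- **Efficient codes.** Polynomial-time keyless codes against a noisier warden appear in [8]. Pulse-position modulation was used for covertness in [9].
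- **Generating the key.** Existing methods use a public channel whose use is not suspicious [10], an initial key [11], or a channel state known to the legitimate parties [12].
- **Cryptography over noisy channels.** Pseudorandom codes [15] and pseudorandom key exchange that tolerates noise [16] concern dense signals and constant noise rates. We use [15] directly for the slow fading model. The use of ideal obfuscation to overcome an eavesdropper's channel advantage appears, for secrecy, in [17]. Hiding a permuted algebraic code inside an obfuscated sampler is an idea from private information retrieval [18].

| Work | Set-up | Willie's channel | Willie | Throughput |
|---|---|---|---|---|
| [2] | shared key | any | unbounded | $\Theta(\sqrt n)$ |
| [1], [8] | none | noisier | unbounded | $\Theta(\sqrt n)$ |
| [3], [5] | shared key unless $D_w<D_b$ | any | unbounded | capacity |
| Theorem 2 | Bob's public key, or none (two-way) | may equal Bob's | efficient | capacity |
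| Theorem 3 | Bob's public key | any | efficient | capacity |
| Theorem 4 (fading) | Bob's public key | any | efficient | capacity |

## II. Model

### A. Notational Conventions

Logarithms are natural. We write $h$ for binary entropy, $a*b=a(1-b)+b(1-a)$, $\Phi$ for the standard normal distribution function, $\mathbb V$ for variational distance, and $|x|$ for Hamming weight. The symbol $\mathbb E_0$ denotes expectation under pure noise.

*Efficient* means running in probabilistic time polynomial in $n$. We write $A\approx B$ if every polynomial-size circuit family distinguishes $A$ from $B$ with advantage $o(1)$. Channel parameters are fixed rational numbers, and we ignore negligible rounding errors in sampling.

## III. Communication Model

Alice's inputs are bits, and $0$ is silence. We use both models of [1].

1. **Fixed Channel.** The channel $W(y,z|x)$ is memoryless with finite outputs. Bob's output has law $P_x$ and Willie's has law $Q_x$. All these probabilities are positive, $P_0\ne P_1$, and $Q_0\neq Q_1$. The two outputs may be correlated or equal. Put
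$$D_b=D(P_1\|P_0),\quad D_w=D(Q_1\|Q_0),\quad \chi_b=\chi^2(P_1\|P_0),\quad \chi_w=\chi^2(Q_1\|Q_0).$$
For BSCs with crossover probabilities $p_b,p_w<1/2$, the condition $D_w\le D_b$ means $p_w\ge p_b$.

2. **Slow Fading Channel.** The channels are BSCs. Their crossover probabilities are uniform on $(L_b,U_b)$ and $(L_w,U_w)$, unknown to everyone, and constant over the block. Both intervals have endpoints in $(0,1/2)$.

All algorithms are public. There are two set-ups.

- **Public key.** Bob efficiently generates public data $\mathsf{pub}$ and a secret key. Alice knows only $\mathsf{pub}$. Communication is one-way.
- **Keyless two-way.** Here $\mathsf{pub}$ is a uniformly random public string that selects the code, and nobody holds a secret beforehand. Bob first makes $o(n)$ uses of a reverse channel with the same law $W$, heard by Alice and Willie. Then Alice may transmit.

### A. Reliability (Alice → Bob)

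Alice either stays silent or sends a message $m\in\{1,\dots,N\}$ in $n$ channel uses. Her encoder and Bob's decoder are efficient. A scheme is *reliable* if, with probability $1-o(1)$, Bob outputs $0$ when she is silent and $m$ when she sends $m$. The probability is over $\mathsf{pub}$, private coins and the channel.

### B. Deniability (Alice → Willie)

Willie is passive. He is a polynomial-size circuit that reads $\mathsf{pub}$ and all his channel outputs. Fix $\delta\in(0,1)$. A scheme is *$(1-\delta)$-deniable* if, for every sequence of messages, every such warden distinguishes the transmission from pure noise with advantage at most $\delta+o(1)$. In particular, Willie may know the message. In the two-way set-up we also require that Bob's transmission alone give advantage $o(1)$.

### C. Capacity

The *capacity* is the supremum over reliable, $(1-\delta)$-deniable schemes of $\liminf \ln N/\sqrt n$ in the fixed model, and of $\liminf\ln N/n$ in the fading model.

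### D. Hardness Assumptions

Each achievability theorem uses one of the following.

**Assumption 1 (Encryption with random-looking keys and ciphertexts).** There is a polynomial-time public-key encryption scheme with $\lambda$-bit public keys and ciphertexts, and plaintexts of even length $\sigma=\Theta(\lambda)$. Its algorithms accept all strings, and decryption fails with probability $o(1)$. For every plaintext $s$, circuits of size $2^{\lambda^{0.9}}$ distinguish $(pk,\mathsf{Enc}(pk,s))$ from a uniform string with advantage at most $2^{-\lambda^{0.9}}$. There is also a pseudorandom function (PRF) with $\sigma/2$-bit keys and the same security.

The usual candidate is elliptic-curve ElGamal with points encoded as uniform strings [22], [23]. The best known classical attacks on it take time $2^{\Omega(\lambda)}$.

For the second assumption, let $q$ be an odd prime, $\gamma$ a generator of $\mathbb F_q^*$, and $w=(q-1)/2$. A polynomial $f$ of degree less than $k$ has the folded Reed–Solomon codeword
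$$c_j(f)=\big(f(\gamma^{2j}),f(\gamma^{2j+1})\big)\in\mathbb F_q^2,\qquad 0\le j<w.$$
A *scrambling* consists of a uniform permutation of the $w$ coordinates and an independent uniform permutation of $\mathbb F_q^2$ at each coordinate. A *sample* is the scrambled codeword of a uniform $f$, with each symbol independently replaced by a uniform one with probability $1/2$.

**Assumption 2 (Hidden permutations).** For each constant $\beta\in(0,1/2]$ and $k=\lceil q^\beta\rceil$, polynomially many samples under one secret scrambling are indistinguishable from uniform words by circuits of size $\mathrm{poly}(q)$. Polynomially secure PRFs exist.

Assumptions of this form were introduced in [18], [19] and are studied as the permuted codes conjecture in [20]. We use Assumption 2 in the *ideal obfuscation model*, where $\mathsf{pub}$ may contain an efficient program that Alice and Willie can only query as a black box (see [17], [21]).

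**Assumption 3 (Public-key pseudorandom codes).** For each $p<1/2$ there are a key generator, a sampler that uses the public key, and a test that uses the secret key, all running in time $\mathrm{poly}(\sigma)$. Up to errors negligible in $\sigma$:

- samples are indistinguishable from uniform strings, given the public key;
- the test accepts a sample sent through BSC$(p')$, for any $p'\le p$;
- the test rejects a uniform string.

Polynomially secure PRFs exist.

Christ and Gunn [15] construct such codes from the subexponential hardness of learning parity with noise (LPN).

## IV. Main Results

Define
$$C_\delta=\frac{2D_b}{\sqrt{\chi_w}}\,\Phi^{-1}\!\Big(\frac{1+\delta}{2}\Big).$$
This is the capacity with an unlimited shared key and an unbounded warden [5].

**Theorem 1 (Converse for Fixed Channel Model).** In either set-up the capacity is at most $C_\delta$, even if a shared key is added.

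Suppose further that Bob's channel is a degraded version of Willie's, as when $p_w\le p_b$. Then every reliable one-way scheme without a shared key is detected with advantage $1-o(1)$ by an unbounded warden. If Bob has no secret key, an efficient warden suffices.

**Theorem 2 (Achievability without a noise advantage).** Suppose $D_w\le D_b$. Under Assumption 1 the capacity is $C_\delta$, both in the public-key set-up and in the keyless two-way set-up. This includes the case where Willie sees exactly the outputs that Alice and Bob see.

**Theorem 3 (Achievability against every warden channel).** Under Assumption 2, in the ideal obfuscation model, the public-key capacity is $C_\delta$ for every fixed channel $W$.

**Theorem 4 (Slow Fading Channel Model).** Let $\rho=\delta(U_w-L_w)/(1-2L_w)$. The public-key capacity is at most
$$h(\rho*U_b)-h(U_b).$$
Under Assumption 3 it equals this value for all intervals, including those with $U_w<L_b$.

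The first part of Theorem 1 is the converse of [5], which we reprove to check that its warden is efficient. The expression in Theorem 4 appears in [1].

The achievability results are conditional, and by Theorem 1 no scheme for a degraded one-way channel can withstand an unbounded warden. The assumptions are not equally well established. Theorem 3 relies on an idealized model and on a conjecture much less studied than Diffie–Hellman or LPN. We have not been able to derive it from standard assumptions.

### A. Notations and Definitions

Let $\ell_b=\ln(P_1/P_0)$ and $\ell_w=\ln(Q_1/Q_0)$. A *frame* is a block of $J$ channel uses. Let $i$ be a position in a frame, and let $i'$ be an independent uniform position. Since $\mathbb E_0e^{2\ell_w(Z_i)}=1+\chi_w$, and likewise for Bob,
$$\mathbb E_0\, e^{\ell_w(Z_i)+\ell_w(Z_{i'})}=1+\frac{\chi_w}{J},\qquad \mathbb E\big[e^{\ell_b(Y_{i'})}\,\big|\,\text{one pulse, at } i\big]=1+\frac{\chi_b}{J}. \tag{1}$$
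For a frame with no pulse the second expectation is $1$.

A law with likelihood ratio $L$ relative to a reference law is within variational distance $\frac12\sqrt{\mathbb E L^2-1}$ of it, the expectation being under the reference law.

Unless stated otherwise, $J$ is the power of two in $[n^{1/4},2n^{1/4})$. A *hash* is a uniformly random affine map over $\mathbb F_2$. Its values at distinct points are uniform and pairwise independent.

**Definition 1 (Handshake).** Let $\sigma$ be even, with $\sigma\to\infty$ and $\sigma\le n^{1/8}$. A *handshake* is an efficient protocol of $o(n)$ channel uses that leaves Alice with a seed $s\in\{0,1\}^\sigma$ and Bob with a list $\mathcal L$ of seeds, such that:

- **(H1)** $|\mathcal L|\le e^{o(\sigma)}$ always, and $s\in\mathcal L$ with probability $1-o(1)$ if Alice takes part;
- **(H2)** $(\mathsf{pub},s,Z)\approx(\mathsf{pub},U,Z^0)$, where $Z$ is Willie's observation, $U$ is an independent uniform seed, and $Z^0$ is independent pure noise.

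### B. High Level Intuition

1. **Lists suffice.** Willie can imitate any public procedure that decodes uniquely. A list of candidates, however, can be produced from pure noise as well. Bob decrypts every ciphertext on his list, and Alice tells him which result is right by a short signal that depends on the seed.

2. **Equal channels.** We run a tree code at Bob's capacity, with a small surplus of branches at the root. The surplus makes the transmission statistically invisible. It costs Bob a list of size $e^{o(\lambda^{0.9})}$, which he can search far faster than the encryption can be broken.

3. **No keys.** Bob sends his public key by the same tree code. Alice then has several candidates, and encrypting under a false one might expose her. She draws her candidates from the posterior distribution. Each is then exchangeable with the true key, and so equally safe.

4. **A better warden.** Now any statistically invisible encoding of a long ciphertext leaves Bob with exponentially many candidates. We let him receive a large list for each symbol, and resolve the lists together by algebraic decoding. The algebraic structure is hidden from Willie.

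### C. Converse of Fixed Channel Model (Theorem 1)

Let the message be uniform. Suppose that $\ln N\ge(C_\delta+2\eta)\sqrt n$ along a subsequence, for some $\eta>0$. Put $w'=(C_\delta+\eta)\sqrt n/D_b$.

If $|X|\le w'$, Bob's log-likelihood ratio against pure noise has mean at most $w'D_b$ and variance $O(\sqrt n)$. Apply Claim 1 of the Appendix with $t=\eta\sqrt n/2$. By Chebyshev's inequality and reliability, $\Pr(|X|\le w')\to0$.

Willie declares a transmission when
$$\sum_i\big(e^{\ell_w(Z_i)}-1\big)>w'\chi_w/2$$
on Alice's channel. Given $|X|=k$, this sum has mean $k\chi_w$ and variance $n\chi_w+O(k)$. Use the Berry–Esseen theorem for $k\le n^{2/3}$ and Chebyshev's inequality for larger $k$. Each error probability is then at most $\Phi(-w'\sqrt{\chi_w/n}/2)+o(1)$. The advantage therefore exceeds $\delta$ by a constant, a contradiction.

For the second part, Willie degrades his output to simulate Bob's. He draws a secret key from its conditional law given $\mathsf{pub}$, runs Bob's decoder, and declares a transmission if the result is nonzero. Alice's input is independent of the secret key given $\mathsf{pub}$, so the simulated decoder has the same output law as the real one. Only the drawing of the key can be inefficient. ∎

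### D. From a Handshake to Capacity

**Proposition 1.** Suppose there is a handshake with seed length $\sigma$. Suppose also that an efficient generator stretches $\sigma/2$ bits to $n$ bits that are $\approx$ uniform. Then every throughput below $C_\delta$ is achievable.

*Proof.* Let $b=\lfloor \sigma\ln2/(4\ln(1+\chi_w))\rfloor$. Add to $\mathsf{pub}$ an independent hash
$$H=(H_0,H_1,\dots,H_b):\{0,1\}^\sigma\to\{0,1\}^{\sigma/2}\times[J]^b.$$
The handshake is followed by two phases.

*Confirmation.* In each of $b$ frames, Alice sends one pulse, at position $H_j(s)$ in frame $j$. Bob accepts a candidate $s'\in\mathcal L$ if
$$\sum_{j\le b}\ell_b(Y_{j,H_j(s')})\ge bD_b/2.$$
He outputs $0$ unless exactly one candidate is accepted.

*Payload.* Let $c=C_\delta/D_b$. Divide the remaining $n-o(n)$ uses into $w=\lfloor c\sqrt n\rfloor$ frames of equal length $J'$. Expand $H_0(s)$ with the generator into shifts $u_1,\dots,u_w\in\mathbb Z_{J'}$. Fix a large constant $B$. Alice encodes her message as $(a_1,\dots,a_w)\in\{0,\dots,B-1\}^w$ and sends a pulse at $u_j+a_j \bmod J'$ in frame $j$.

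**Reliability.** The true seed is accepted with probability $1-o(1)$, by the law of large numbers.

The list and $s$ are independent of $H$ and of the noise in the confirmation phase. By (1) and Markov's inequality, a false candidate is accepted with probability at most
$$(1+\chi_b/J)^b\,e^{-bD_b/2}=e^{-\Omega(\sigma)}.$$
The same bound holds for every candidate when Alice is silent. A union bound and (H1) show that, with probability $1-o(1)$, Bob finds $s$ or correctly outputs $0$.

Knowing the shifts, Bob reads the $B$ possible pulse positions in each payload frame. This is a memoryless channel. Its mutual information under uniform input is $D_b$ minus the divergence of its average output from noise, hence at least $D_b-\ln(1+\chi_b/B)$. Claim 3 supplies efficient codes at any smaller rate. Taking $B$ large, the throughput approaches $cD_b=C_\delta$.

**Deniability.** Both phases are efficiently computable from $s$, $H$ and the message. By (H2) we may replace the handshake observation by noise, and $s$ by a uniform seed.

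Next compare the pair (confirmation observation, $H_0(s)$) with the pair (noise, uniform string). Expand the squared likelihood ratio as a sum over two seeds and average over $H$. Equal and unequal seeds contribute the two terms of the bound
$$2^{-\sigma}\,2^{\sigma/2}(1+\chi_w)^b+(1+\chi_w/J)^b=1+o(1).$$
So we may replace the confirmation observation by noise, and $H_0(s)$ by an independent uniform string.

By the security of the generator we may then replace the shifts by uniform ones. The payload pulses are now independent and uniform in their frames, whatever the message. By Claim 2, the remaining distance from noise tends to $2\Phi(c\sqrt{\chi_w}/2)-1=\delta$. ∎

The last distribution does not depend on the message, so the scheme also hides the message from efficient wardens.

### E. Achievability without a Noise Advantage (Theorem 2)

Set $\lambda=\lceil(\ln n)^{1.2}\rceil$. Then every polynomial in $n$ is $2^{o(\lambda^{0.9})}$, while $e^{O(\lambda^{0.8})}=n^{o(1)}$. The PRF of Assumption 1 supplies the generator for Proposition 1, so it remains to construct handshakes.

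#### 1) An invisible code that can be list decoded

The next lemma is unconditional. Its decoder is a form of sequential decoding [28]. Its second-moment argument uses the barrier truncation familiar from branching random walks.

**Lemma 1.** Suppose $D_w\le D_b$, and let $\Delta=\lambda^{0.55}$ or $\Delta=\lambda^{0.8}$. Put $\Lambda=\lceil e^{5\Delta}\rceil$. There is an efficient code for $\lambda$-bit strings, of length $n^{1/4+o(1)}$ and selected by a public random string $g$, with the following properties.

(a) For a uniform input, the variational distance of Willie's observation from noise, averaged over $g$, is at most $\exp(-\Omega(\Delta^2/\lambda))$.

(b) The receiver efficiently computes a list $\mathcal K(g,Y)$ of at most $\Lambda$ strings. For every input $x$, this list contains $x$ with probability $1-o(1)$.

*Proof.* Write $D=D_b$ and $w=\lfloor(\lambda\ln2-2\Delta)/D\rfloor=\Theta(\lambda)$. Define prefix lengths $k_0=0$, $k_w=\lambda$, and $k_t=\lceil(tD+2\Delta)/\ln2\rceil$ for $0<t<w$. For a constant $C$,
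$$e^{tD+2\Delta}\le2^{k_t}\le C\,e^{tD+2\Delta},\qquad 1\le t\le w. \tag{2}$$

Let $g_1,\dots,g_w$ be independent hashes into $[J]$, where $g_t$ reads only the first $k_t$ bits of its argument. To send $x$, put a pulse at $g_t(x)$ in frame $t$.

Say that two strings *split after $t$* if $t$ is the largest index for which their first $k_t$ bits agree. They then share their positions in frames $1,\dots,t$, and have independent uniform positions in each later frame.

*Part (a).* Put
$$S_t(x)=\sum_{j\le t}\ell_w(Z_{j,g_j(x)}),\qquad G_x=\{S_t(x)\le tD+\Delta\text{ for all }t\}.$$
When $x$ is sent, the summands are independent and bounded, with mean $D_w\le D$. By Hoeffding's inequality and a union bound, $G_x$ fails with probability at most $\eta=\exp(-\Omega(\Delta^2/\lambda))$.

The likelihood ratio and its truncation are
$$L=2^{-\lambda}\sum_xe^{S_w(x)},\qquad \tilde L=2^{-\lambda}\sum_xe^{S_w(x)}\mathbf 1_{G_x},$$
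and $\mathbb E_0(L-\tilde L)\le\eta$. From here on, $\mathbb E_0$ also averages over $g$.

Consider a pair that splits after $t\ge1$. Its shared frames contribute at most
$$\mathbb E_0\big[e^{2S_t}\mathbf 1\{S_t\le tD+\Delta\}\big]\le e^{tD+\Delta}\,\mathbb E_0e^{S_t}=e^{tD+\Delta}$$
to the second moment. By (1), its other frames contribute a factor of at most $(1+\chi_w/J)^w$. By (2), the fraction of such pairs is at most $e^{-tD-2\Delta}$. A pair that splits after $0$ contributes at most $(1+\chi_w/J)^w$. Hence
$$\mathbb E_0\tilde L^2\le(1+\chi_w/J)^w\,(1+we^{-\Delta}),$$
and
$$\mathbb E_0|L-1|\le\eta+\big(\mathbb E_0\tilde L^2-1+2\eta\big)^{1/2}.$$
Both $w/J$ and $we^{-\Delta}$ are at most $\exp(-\Omega(\Delta^2/\lambda))$. This proves (a).

*Part (b).* For a prefix $v$ of length $k_t$, put $T_t(v)=\sum_{j\le t}\ell_b(Y_{j,g_j(v)})$. Say that $v$ *survives* if $T_j(v)\ge jD-\Delta$ for all $j\le t$.

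The receiver computes the survivors level by level. If some level has more than $\Lambda$ survivors, it returns the empty list. Otherwise it returns the survivors at level $w$. By (2), the first level has $O(e^{2\Delta})$ nodes and each later node has $O(1)$ children, so this is efficient.

Let $E$ be the event that $|T_j(x)-jD|\le\Delta$ for all $j$. It has probability $1-o(1)$, and on $E$ all prefixes of $x$ survive.

Let $v$ be a node at level $t$ that splits from $x$ after $i<t$. If $E$ holds and $v$ survives, then
$$T_t(v)-T_i(x)\ge(t-i)D-2\Delta.$$
By (1), the exponential of the left side has mean at most $(1+\chi_b/J)^w\le2$. So this event has probability at most $2e^{-(t-i)D+2\Delta}$.

There are at most $2^{k_t-k_i}\le Ce^{(t-i)D+2\Delta}$ such nodes. Summing over $i$ and $t$, the expected number of survivors on $E$ is $O(w^2e^{4\Delta})$. By Markov's inequality, the probability that $E$ holds and the cap $\Lambda$ is exceeded is $O(w^2e^{-\Delta})=o(1)$. ∎

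#### 2) The public-key handshake

Bob publishes $pk$ and $g$. Alice draws a uniform seed $s$ and sends $\mathsf{Enc}(pk,s)$ with the code of Lemma 1. Bob decrypts every string on his list.

Lemma 1(b) gives (H1), since $\Delta=o(\sigma)$. For (H2), use Assumption 1 to replace the ciphertext by an independent uniform string, and then apply Lemma 1(a).

#### 3) The keyless handshake

The public string selects two independent codes from Lemma 1. The code $g$ has $\Delta=\lambda^{0.55}$ and list bound $\Lambda$. The code $g'$ has $\Delta=\lambda^{0.8}$. Put $R=\Lambda^3=e^{O(\lambda^{0.55})}$.

1. Bob generates a key pair and sends $x=pk$ using $g$. Alice receives $Y$, and Willie receives $Z_0$.
2. Alice computes $\mathcal K=\mathcal K(g,Y)$, and stops if it is empty. Otherwise she draws $x_1,\dots,x_R$ independently from the distribution $\mu$ on $\mathcal K$ given by $\mu(v)\propto e^{T_w(v)}$.
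3. She draws a uniform seed $s$. In the $i$-th of $R$ successive blocks she sends a fresh encryption $\mathsf{Enc}(x_i,s)$ using $g'$.
4. Bob list decodes every block and decrypts all the candidates.

The total length is $n^{1/4+o(1)}$, and Bob's list has size $e^{O(\lambda^{0.8})}=e^{o(\sigma)}$.

Neither Willie's view nor the event $x\in\{x_1,\dots,x_R\}$ involves Bob's secret key. In analysing them we may therefore take $x$ to be uniform, by Assumption 1.

Let $A=\{x\in\mathcal K\}$, which has probability $1-o(1)$. The likelihood of $Y$ given the input $v$ is proportional to $e^{T_w(v)}$. Bayes' rule therefore gives:

> $(\ast)$ Given $g$, $Y$ and $A$, the strings $x,x_1,\dots,x_R$ are independent with common law $\mu$.

**Reliability.** Since $|\mathcal K|\le\Lambda$, statement $(\ast)$ gives $\Pr(\mu(x)<\Lambda^{-2}\mid A)\le\Lambda^{-1}$. If $\mu(x)\ge\Lambda^{-2}$, all $R$ draws miss $x$ with probability at most $e^{-\Lambda}$. So with probability $1-o(1)$, some $x_i$ equals $pk$.

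Take the first such $i$. This index and its ciphertext are independent of $g'$ and of the noise on Alice's channel. Lemma 1(b) then puts $s$ on Bob's list with probability $1-o(1)$. This proves (H1).

**Deniability.** Let $u$ be a uniform string and $\varepsilon=2^{-\lambda^{0.9}}$. Two applications of Assumption 1 show that efficient circuits distinguish $(u,\mathsf{Enc}(u,s))$ from uniform with advantage at most $2\varepsilon$.

Let hybrid $i$ be the experiment in which the first $i$ ciphertexts are replaced by uniform strings. Let $p_i$ be the probability, in this hybrid, that $A$ holds and a given distinguisher for (H2) outputs $1$. We claim that $|p_i-p_{i-1}|\le2\varepsilon$.

Fix $s$, and take a challenge $(u,c)$ in which $c$ is either $\mathsf{Enc}(u,s)$ or uniform. Proceed as follows.

- Draw $g$, and draw $Y$ as though $u$ had been sent. If $u\notin\mathcal K(g,Y)$, output $0$.
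- Set $x_i=u$. Draw $x$ and the other $x_j$ independently from $\mu$.
- Draw $Z_0$ from its conditional law given $Y$ and the codeword of $x$.
- Use uniform ciphertexts in blocks $j<i$, the string $c$ in block $i$, and $\mathsf{Enc}(x_j,s)$ in blocks $j>i$. Draw $g'$, simulate Willie's observations of these blocks, and run the distinguisher.

This procedure is efficient. By $(\ast)$, exchanging $x$ with $x_i$ preserves the joint law of $(g,Y,x,x_1,\dots,x_R)$ on $A$. The procedure therefore outputs $1$ with probability $p_{i-1}$ or $p_i$, according to the challenge. The claim follows by averaging over $s$.

Thus hybrids $0$ and $R$ differ by at most $2R\varepsilon+\Pr(A^c)=o(1)$. In hybrid $R$ we may let Alice send her uniform strings even if $\mathcal K$ is empty, at a further cost of $o(1)$. These strings are independent of $s$ and of Bob's phase. By Lemma 1(a), Willie's whole observation is then within distance
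$$\exp(-\Omega(\lambda^{0.1}))+R\exp(-\Omega(\lambda^{0.6}))=o(1)$$
of noise. This proves (H2). The first term also shows that Bob's transmission alone gives advantage $o(1)$.

Proposition 1 and Theorem 1 now give Theorem 2. ∎

### F. Achievability against Every Warden Channel (Theorem 3)

Take a prime $q\in[n^{1/8},2n^{1/8}]$ and $w=(q-1)/2$. Set
$$K=\Big\lfloor\frac{\ln q}{2\ln(1+\chi_w)}\Big\rfloor,\qquad \beta=\min\Big\{\frac12,\ \frac{D_b}{16\ln(1+\chi_w)}\Big\},\qquad \sigma=2\lfloor\sqrt q\rfloor .$$
Then
$$(1+\chi_w)^K\le q^{1/2},\qquad e^{-KD_b/2}=O(q^{-4\beta}). \tag{3}$$
Since $\sigma$ is a power of $n$ up to constants, a polynomially secure PRF supplies the generator for Proposition 1.

Bob's secret consists of a scrambling and two independent PRFs, $F$ and $F'$. He publishes the following program as a black box:

> On input $r\in\{0,1\}^q$, use $F(r)$ as coins to draw a polynomial $f$ and its sample $a\in(\mathbb F_q^2)^w$. Output $a$ and the seed $s=F'(f)\in\{0,1\}^\sigma$.

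Alice runs the program on a uniform $r$. She uses $w$ frames, each made of $q^2$ groups of $K$ positions, with the groups indexed by $\mathbb F_q^2$. In frame $j$ she sends pulses on all of group $a_j$. The length is $O(q^3\ln q)=o(n)$.

**Reliability.** Bob keeps a group if the sum of $\ell_b$ over it is at least $KD_b/2$. He undoes the scrambling and obtains sets $\mathcal S_j\subseteq\mathbb F_q^2$.

The events below can be tested efficiently without the key of $F$, so we may treat the coins $F(r)$ as uniform.

- By Markov's inequality and (3), a silent group is kept with probability $O(q^{-4\beta})$. Hence $\sum_j|\mathcal S_j|\le wq^{2-3\beta}$ with probability $1-o(1)$. If this bound fails, Bob returns the empty list.
- A transmitted group is kept with probability $1-o(1)$, and each symbol is left unreplaced with probability $1/2$, independently over frames. Hence, with probability $1-o(1)$, we have $c_j(f)\in\mathcal S_j$ for at least $w/3$ indices $j$.

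By Claim 4, Bob efficiently finds at most $q^2$ polynomials, among them $f$. He applies $F'$ to each. Since $q^2=e^{o(\sigma)}$, this proves (H1).

**Deniability.** Replace $F$ and $F'$ by random functions. Then replace Alice's query by a fresh draw of $(f,a)$, independent of the program's coins. The experiment changes only if the distinguisher queries her input $r$, which has probability at most $\mathrm{poly}(n)2^{-q}$.

Distinct queries now return independent samples. The polynomials behind these samples and Alice's are all distinct, except with probability $\mathrm{poly}(n)q^{-k}$. So we may take all the seeds to be independent and uniform.

The experiment now uses the scrambling only through polynomially many samples. By Assumption 2 we may replace them all by uniform words. Alice's word is then independent of $s$ and of the program's answers. By (3), the likelihood ratio of Willie's observation has second moment
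$$\Big(1+\frac{(1+\chi_w)^K-1}{q^2}\Big)^{w}\le\exp(wq^{-3/2})=1+o(1).$$
So we may replace the observation by noise. With $s$ and the observation now independent of the program, the same steps restore the real program. This proves (H2), and Proposition 1 and Theorem 1 give Theorem 3. ∎

### G. Converse for Slow Fading Channel Model (Theorem 4)

Note that $\rho<1/2$. Suppose the rate exceeds $h(\rho*U_b)-h(U_b)$ by a constant. By continuity there are $\rho_1\in(\rho,1/2)$, $\eta>0$, and an interval of values $p$ just below $U_b$ on which
$$\ln N/n\ge h(\rho_1*p)-h(p)+2\eta.$$
The average error vanishes, so the conditional error vanishes for some sequence of values $p$ in this interval.

Apply Claim 1 with the i.i.d. Bernoulli$(\rho_1*p)$ reference law and $t=\eta n$. When $|X|\le\rho_1n$, the log-likelihood ratio has mean at most $n[h(\rho_1*p)-h(p)]$ and variance $O(n)$. Hence $\Pr(|X|\le\rho_1n)\to0$.

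Fix $\rho_2\in(\rho,\rho_1)$. Willie declares a transmission if his fraction of ones exceeds $\rho_2*L_w$. His probability of a miss tends to zero. His false-alarm probability tends to
$$\max\Big\{0,\ 1-\frac{\rho_2(1-2L_w)}{U_w-L_w}\Big\}<1-\delta.$$
This contradicts deniability. ∎

### H. Achievability of Slow Fading Channel Model (Theorem 4)

Fix a rational $\rho'=B'/B\in(0,\rho)$. Use Assumption 3 with $p=\frac12-\rho'(1-2U_b)$ and $\sigma=\lfloor n^{\epsilon}\rfloor$. Choose $\epsilon>0$ small enough that $\sigma+1$ samples have total length $o(n)$.

*Header.* Alice draws a uniform $s\in\{0,1\}^\sigma$ and encodes the string $(1,s)$. Each $1$ becomes a fresh sample and each $0$ a uniform string. Call the result $a$. Let $v$ be a uniform string included in $\mathsf{pub}$. She sends
$$X_i=(a_i\oplus v_i)\,\xi_i,$$
where the $\xi_i$ are private independent Bernoulli$(2\rho')$ bits.

*Payload.* She expands $s$ pseudorandomly into shifts $u_i\in\mathbb Z_B$ and encodes her message into symbols $d_i\in\mathbb Z_B$. She sends a pulse exactly when $(d_i+u_i)\bmod B<B'$.

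**Reliability.** Suppose Bob's crossover probability is $p_b$. Then $Y\oplus v$ is the string $a$ sent through a BSC with crossover probability
$$\tfrac12p_b+\tfrac12\big(1-(2\rho')*p_b\big)=\tfrac12-\rho'(1-2p_b)\le p.$$
So Bob's tests recover $(1,s)$. If Alice is silent, $Y\oplus v$ is uniform, the first test rejects, and Bob outputs $0$.

With uniform shifts, the channel from $d_i$ to $(Y_i,u_i)$ has mutual information $h(\rho'*p_b)-h(p_b)$ under uniform input. This is at least $h(\rho'*U_b)-h(U_b)$, by degradation. Claim 3 gives efficient codes at every smaller rate. A decoding error can be recognized efficiently, so these codes also work with pseudorandom shifts.

**Deniability.** Replace the samples by uniform strings, which makes the header independent of $s$. Then replace the shifts by uniform ones. Alice's whole input is now i.i.d. Bernoulli$(\rho')$, independent of $\mathsf{pub}$.

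Willie thus sees i.i.d. bits with parameter $\rho'*p_w$ in place of $p_w$. By data processing, his advantage is at most the distance between the laws of these two parameters. They are uniform on $(\rho'*L_w,\rho'*U_w)$ and $(L_w,U_w)$. The first interval is shorter and both its endpoints are larger, so the distance is
$$\frac{\rho'*L_w-L_w}{U_w-L_w}=\frac{\rho'(1-2L_w)}{U_w-L_w}<\delta.$$
Letting $\rho'\uparrow\rho$ completes the proof. ∎

## Appendix: Useful Tools

**Claim 1 (Information-spectrum bound).** Let $M$ be uniform on $N$ values. Let $U$, independent of $M$, collect all keys, coins and earlier observations. Suppose $X$ is a function of $(M,U)$ and $\hat M$ is a function of $(Y,U)$. For every positive reference law $\nu$, every event $\mathcal E$ determined by $X$, and every $t>0$,
$$\Pr(\hat M=M,\ \mathcal E)\le\Pr\Big(\mathcal E,\ \ln\frac{P(Y|X)}{\nu(Y)}>\ln N-t\Big)+e^{-t}.$$

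*Proof.* Condition on $U$. Correct decoding with $P(y|x)\le Ne^{-t}\nu(y)$ has probability at most $N^{-1}\sum_m Ne^{-t}\,\nu(\hat M=m)\le e^{-t}$. ∎

**Claim 2 (Uniform pulse positions).** Put one independent uniform pulse in each of $w$ frames of length $J'$, where $J'\to\infty$ and $w\chi_w/J'\to v\in(0,\infty)$. Then the distance of Willie's observation from noise tends to $2\Phi(\sqrt v/2)-1$.

*Proof.* The likelihood ratio is $L=\prod_j(1+A_j)$, where $A_j$ is the average of $e^{\ell_w}-1$ over frame $j$. Under noise the $A_j$ are i.i.d., with mean $0$, variance $\chi_w/J'$ and fourth moment $O(J'^{-2})$.

Hence $\sum_jA_j\Rightarrow\mathcal N(0,v)$, while $\sum_jA_j^2\to v$ and $\max_j|A_j|\to0$ in probability. It follows that $\ln L\Rightarrow\mathcal N(-v/2,v)$. The distance equals $\mathbb E_0(1-L)_+$, which converges to the stated value. ∎

**Claim 3 (Efficient codes [26], [27]).** Suppose that every channel in a family of discrete memoryless channels on common finite alphabets has mutual information at least $I$ under uniform input. Then at every rate below $I$ there are codes, with polynomial-time encoders and decoders, whose maximal error probability vanishes uniformly over the family.

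This is Forney's concatenation, with a fixed-length compound-channel code as the inner code.

**Claim 4 (List recovery; the argument is from [24], [25]).** Let $\beta\in(0,1/2]$ and $k=\lceil q^\beta\rceil$, with $q$ large. Suppose $\sum_j|\mathcal S_j|\le wq^{2-3\beta}$. In time $\mathrm{poly}(q)$ one can compute a list of at most $q^2$ polynomials that contains every $f$ of degree less than $k$ with $c_j(f)\in\mathcal S_j$ for at least $w/3$ indices $j$.

*Proof.* Put $d_0=\lfloor w/6\rfloor$ and $d_1=\lfloor w/(12k)\rfloor$. Then $d_0d_1^2=\Theta(wq^{2-2\beta})$ exceeds $\sum_j|\mathcal S_j|$. Linear algebra therefore yields a nonzero polynomial $\Psi(X,Y_1,Y_2)$ that vanishes at $(\gamma^{2j},y)$ for all $j$ and all $y\in\mathcal S_j$, and has degree less than $d_0$ in $X$ and less than $d_1$ in each $Y_i$.

For $f$ as in the statement, $\Psi(X,f(X),f(\gamma X))$ has degree less than $d_0+2d_1k\le w/3$ and at least $w/3$ roots. So it is zero.

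The polynomial $X^{q-1}-\gamma$ is irreducible over $\mathbb F_q$ [24], and modulo it we have $f(\gamma X)\equiv f(X)^q$. Hence $f$ is a root of $\Psi(X,Y,Y^q)$, viewed as a polynomial in $Y$ over the field $\mathbb F_q[X]/(X^{q-1}-\gamma)$.

This polynomial is nonzero, because $d_0<q-1$ and the exponents $i+qi'$ with $i,i'<d_1$ are distinct. Its degree is less than $q^2$. Berlekamp's algorithm finds all its roots in time $\mathrm{poly}(q)$. ∎

## References

[1] P. H. Che, M. Bakshi and S. Jaggi, "Reliable deniable communication: Hiding messages in noise," arXiv:1304.6693.

[2] B. A. Bash, D. Goeckel and D. Towsley, "Limits of reliable communication with low probability of detection on AWGN channels," *IEEE J. Sel. Areas Commun.*, 2013.

[3] M. R. Bloch, "Covert communication over noisy channels: A resolvability perspective," *IEEE Trans. Inf. Theory*, 2016.

[4] L. Wang, G. W. Wornell and L. Zheng, "Fundamental limits of communication with low probability of detection," *IEEE Trans. Inf. Theory*, 2016.

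[5] M. Tahmasbi and M. R. Bloch, "First- and second-order asymptotics in covert communication," *IEEE Trans. Inf. Theory*, 2019.

[6] Q. Zhang, L. Zhou and X. Li, "Exact second-order asymptotics for covert communication over DMCs with variational distance constraints," arXiv:2609.24675.

[7] A. Bounhar, M. Sarkiss and M. Wigger, "Whispering secrets in a crowd: Leveraging non-covert users for covert communications," arXiv:2408.12962.

[8] Q. Zhang, M. Bakshi and S. Jaggi, "Computationally efficient covert communication," arXiv:1607.02014.

[9] M. R. Bloch and S. Guha, "Optimal covert communications using pulse-position modulation," ISIT, 2017.

[10] M. Tahmasbi and M. R. Bloch, "Covert secret key generation with an active warden," arXiv:1901.02044.

[11] P.-H. Lin, C. R. Janda and E. A. Jorswieck, "Stealthy secret key generation," arXiv:1702.03778.

[12] H. ZivariFard, M. R. Bloch and A. Nosratinia, "Keyless covert communication via channel state information," arXiv:2003.03308.

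[13] L. von Ahn and N. Hopper, "Public-key steganography," EUROCRYPT, 2004.

[14] T. Horel, S. Park, S. Richelson and V. Vaikuntanathan, "How to subvert backdoored encryption," ITCS, 2019.

[15] M. Christ and S. Gunn, "Pseudorandom error-correcting codes," CRYPTO, 2024.

[16] V. Vaikuntanathan and O. Zamir, "Undetectable conversations between AI agents via pseudorandom noise-resilient key exchange," preprint, 2026.

[17] Y. Ishai, A. Korb, P. Lou and A. Sahai, "Beyond the Csiszár–Körner bound: Best-possible wiretap coding via obfuscation," CRYPTO, 2022.

[18] E. Boyle, Y. Ishai, R. Pass and M. Wootters, "Can we access a database both locally and privately?" TCC, 2017.

[19] R. Canetti, J. Holmgren and S. Richelson, "Towards doubly efficient private information retrieval," TCC, 2017.

[20] M. Christ, N. Golowich, S. Gunn, A. Moitra and D. Wichs, "Improved pseudorandom codes from permuted puzzles," preprint, 2025.

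[21] A. Jain, H. Lin, J. Luo and D. Wichs, "The pseudorandom oracle model and ideal obfuscation," CRYPTO, 2023.

[22] B. Möller, "A public-key encryption scheme with pseudo-random ciphertexts," ESORICS, 2004.

[23] D. J. Bernstein, M. Hamburg, A. Krasnova and T. Lange, "Elligator: Elliptic-curve points indistinguishable from uniform random strings," ACM CCS, 2013.

[24] V. Guruswami and A. Rudra, "Explicit codes achieving list decoding capacity: Error-correction with optimal redundancy," *IEEE Trans. Inf. Theory*, 2008.

[25] V. Guruswami, C. Umans and S. Vadhan, "Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes," *J. ACM*, 2009.

[26] G. D. Forney, *Concatenated Codes*, MIT Press, 1966.

[27] D. Blackwell, L. Breiman and A. J. Thomasian, "The capacity of a class of channels," *Ann. Math. Statist.*, 1959.

[28] J. M. Wozencraft and B. Reiffen, *Sequential Decoding*, MIT Press, 1961.
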